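# Completeness and Incompleteness of the Calculus of Ends and Coends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the calculus of ends and coends is complete for enriched category theory. Consider expressions built from functors, profunctors, hom-objects, tensor products, internal homs, ends and coends. Two of them are isomorphic over every base of enrichment if and only if they are related by the monoidal laws, currying, the Fubini rules, continuity and the Yoneda lemma. This relation is decidable, and deciding it is polynomial-time equivalent to graph isomorphism. It follows that eight laws suffice for isomorphism reasoning in the product-free fragment of fibrational virtual double type theory (FVDblTT). For ordinary categories we prove the opposite: validity of isomorphisms is at least as hard as validity in second-order logic, both in this calculus and in FVDblTT with products. No effective type theory proves exactly the valid ones, and the validity of one such isomorphism is equivalent to the continuum hypothesis.

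## 1. Introduction

Many proofs in category theory are chains of isomorphisms. Kan extensions, weighted limits, Day convolution and composites of profunctors can all be written with ends and coends, and one compares such expressions by a few standard moves [Kel82, Lor21]. The moves do not depend on the base of enrichment, so a single computation covers ordinary, additive, simplicial and differential graded categories.

Several formal languages have been designed for this kind of argument. They include the calculus of Cáccamo and Winskel [CW01], the virtual equipment type theory of New and Licata [NL23], and the directed type theory of Laretto, Loregian and Veltri [LLV26]. Nasu's FVDblTT [Nas24] has a separate judgment for isomorphisms between *protypes*, its expressions for profunctors, and is proposed as a basis for computer-assisted proofs.

In this paper we ask how much isomorphism reasoning can achieve.

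1. Do the standard moves find every isomorphism that holds for all enriched categories?
2. Can a machine decide whether such an isomorphism exists?
3. Does some formal system find every isomorphism that holds for ordinary categories?

The answers are yes, yes and no.

### 1.1. Syntax and Semantics

Our language has functor and profunctor symbols of any arity and variance, hom-objects, tensor products, internal homs, ends and coends. Each bound variable occurs once with each variance. This restriction is what allows an interpretation over any base $\mathcal V$, where categories have neither diagonals nor projections. The protype constructors of FVDblTT are special cases, as in Table 1. The language also contains coends of endoprofunctors, which lie outside FVDblTT [Nas24, §1.3].

| Constructor in FVDblTT | Expression in the calculus |
|---|---|
| path $s\nrightarrow t$ | $C(s,t)$ |
| composition $\alpha\odot_y\beta$ | $\int^y\alpha\otimes\beta$ |
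| fillers $\alpha\triangleright_y\beta$ and $\beta\triangleleft_y\alpha$ | $\int_y[\alpha,\beta]$ |

*Table 1. Translation of protypes.*

### 1.2. Answering the questions

**(i) Completeness.** Twelve rules derive an isomorphism between any two protypes that are isomorphic over every base (Theorem 5.8). We do not assume that the given isomorphisms are natural, or that they are uniform in the base. The proof constructs one base that separates all inequivalent normal forms. Its objects are nilpotent algebras with a logical predicate. Nilpotency supplies elements that the relations of a coend cannot move, and the predicate forces every morphism to use each of its inputs once.

**(ii) Decidability.** Normal forms are computed in polynomial time, and comparing them is equivalent to graph isomorphism (Corollary 5.9). For product-free FVDblTT, eight laws suffice and normal forms are unique (Corollary 5.10).

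**(iii) Ordinary categories.** Over $\mathbf{Set}$, the same language encodes second-order logic, and so does FVDblTT with its products (Theorem 6.3). No hypotheses, coproducts or comprehension types are needed. Thus no effective list of further rules is complete for ordinary categories.

### 1.3. Related Work

The type theories of [NL23] and [Nas24] are complete for their abstract models, by term model constructions. Those results give neither completeness for enriched categories nor a description of which protypes are isomorphic. The theory of [LLV26] is shown to be sound for ordinary categories.

Without category variables, our question becomes the problem of type isomorphisms in symmetric monoidal closed categories. This was solved by Soloviev [Sol93] and by Došen and Petrić [DP97]. Balat and Di Cosmo [BD99] and Di Guardia and Laurent [DL25] treat multiplicative and multiplicative-additive linear logic. All these results are propositional. Pistone and Tranchini [PT21] study Yoneda isomorphisms for quantification over types in System F. For sets, the isomorphisms of products and exponentials have a finite axiomatization [Sol83], while with sums there is none [FDB06]. With ends and coends we rule out even a recursive one.

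Several of our tools are borrowed. The predicates of Section 5.3 follow Hasegawa [Has99], with a closure condition in the manner of Fiore and Simpson [FS99]. Their rules are those of focused proofs [And92], and the case analysis in Proposition 5.7 is modelled on Whitman's canonical forms [Whi41]. The use of fresh constants comes from conjunctive queries [CM77]. A connection between commutative binders and graph isomorphism appears in [Bas90]. The first reduction in Section 6 goes back to Hintikka [Hin55].

### 1.4. Outline

Section 2 recalls two ways to construct bases of enrichment. Section 3 presents the calculus and its normal forms, and Section 4 gives examples. Section 5 proves completeness and decidability. Section 6 proves incompleteness for ordinary categories.

## 2. Preliminaries on Ends and Coends

A *cosmos* is a complete and cocomplete symmetric monoidal closed category $(\mathcal V,\otimes,I,[-,-])$. Category symbols will denote small $\mathcal V$-categories. For $F\colon C^{\mathrm{op}}\otimes C\to\mathcal V$, the end and the coend of $F$ are respectively the equalizer and the coequalizer of
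$$\prod_mF(m,m)\rightrightarrows\prod_{m,m'}[C(m,m'),F(m,m')],\qquad \coprod_{m,m'}C(m,m')\otimes F(m',m)\rightrightarrows\coprod_mF(m,m).$$

A function of several algebras is *multilinear* if it is a homomorphism in each argument separately.

**Theorem 2.1** ([Lin66]). *A variety in which every operation is a homomorphism is a cosmos. The internal hom consists of the homomorphisms, with pointwise operations. The tensor product classifies multilinear functions, and the unit is free on one generator.*

**Theorem 2.2** ([Day72]). *Let $\mathcal G$ be a full replete reflective subcategory of a cosmos, with reflection $r$. Suppose that $[X,Y]\in\mathcal G$ whenever $Y\in\mathcal G$. Then $\mathcal G$ is a cosmos with the same limits and internal homs, $r$ is strong symmetric monoidal, and $[rX,Y]\cong[X,Y]$ canonically for $Y\in\mathcal G$.*

## 3. The Calculus of Ends and Coends

### 3.1. Syntax

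A *signature* $\Sigma$ consists of category symbols $C$, functor symbols $f\colon A_1,\dots,A_r\to C$, and profunctor symbols $\rho$ of arity $A_1,\dots,A_r$. Here $r\ge0$, and each $A_i$ is a *sort*, meaning a category symbol or its formal opposite. Variables are typed by category symbols, and terms are built from variables and functor symbols.

**Definition 3.1.** Consider well-typed expressions of the grammar
$$\alpha::=\rho(\bar t)\mid C(s,t)\mid I\mid\alpha\otimes\alpha\mid[\alpha,\alpha]\mid\textstyle\int^x\alpha\mid\int_x\alpha .$$
Each occurrence of a variable has a sign. The sign is reversed by an argument of opposite sort, by the first argument of $C(-,-)$, and by the first argument of $[-,-]$. An expression is a *protype* if each bound variable occurs exactly once with each sign and each free variable occurs at most once with each sign. The free occurrences are its *ports*. A protype without ports is *closed*.

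We write $C^{\mathrm{op}}(s,t)$ for $C(t,s)$. A *one-hole term* $w\colon A\to B$ is a term with exactly one hole $\square$ whose type and sign make it a covariant operation from the sort $A$ to the sort $B$. We write $ws$ for the result of filling the hole with $s$. Under substitution, one-hole terms form a free category on the sorts.

### 3.2. Semantics

A *$\Sigma$-structure* in a cosmos $\mathcal V$ interprets category symbols as small $\mathcal V$-categories, functor symbols as $\mathcal V$-functors $\bigotimes A_i\to C$, and profunctor symbols as $\mathcal V$-functors $\bigotimes A_i\to\mathcal V$. A protype $\alpha$ then denotes a $\mathcal V$-valued $\mathcal V$-functor $[\![\alpha]\!]$ with one argument for each port.

### 3.3. Protype isomorphisms

We write $\vdash\alpha\cong\beta$ for the congruence generated by renaming bound variables and by the rules of Table 2.

| Name | Rules |
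|---|---|
| Monoidal | $(\alpha\otimes\beta)\otimes\gamma\cong\alpha\otimes(\beta\otimes\gamma)$, $\quad\alpha\otimes\beta\cong\beta\otimes\alpha$, $\quad I\otimes\alpha\cong\alpha$ |
| Currying | $[\alpha\otimes\beta,\gamma]\cong[\alpha,[\beta,\gamma]]$, $\quad[I,\alpha]\cong\alpha$ |
| Fubini | $\int^x\int^y\beta\cong\int^y\int^x\beta$, $\quad\int_x\int_y\beta\cong\int_y\int_x\beta$ |
| Continuity | $\alpha\otimes\int^x\beta\cong\int^x\alpha\otimes\beta$, $\quad[\int^x\beta,\alpha]\cong\int_x[\beta,\alpha]$, $\quad[\alpha,\int_x\beta]\cong\int_x[\alpha,\beta]$ |
| Yoneda | $\int^xA(x,t)\otimes\beta(x)\cong\beta(t)$, $\quad\int_x[A(x,t),\beta(x)]\cong\beta(t)$ |

*Table 2. The rules. Here $A$ is a sort, and $x$ occurs in neither $\alpha$ nor $t$.*

Each rule denotes a $\mathcal V$-natural isomorphism [Kel82, Chapters 1–3].

For a one-hole term $t\colon A\to A$, the *loop* $L(t)$ is $\int^xA(x,tx)$. It is *trivial* if $t=\square$, and *proper* otherwise. For $v\colon A\to B$ and $u\colon B\to A$, the rules derive *rotation*:
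$$L(uv)\cong\textstyle\int^x\int^yA(x,uy)\otimes B(y,vx)\cong L(vu).$$

### 3.4. Normal forms

**Definition 3.2.** Blocks, items and normal forms are defined simultaneously.

- A *block* $(\bar x;\Gamma)$ is a list of variables and a list of items such that no variable of $\bar x$ is *exposed* in $\Gamma$. A variable is exposed if it is a whole argument of a hom that is a member of the list $\Gamma$.
- An *item* is an *atom* $\rho(\bar t)$, a *hom* $C(s,t)$, a loop, or a *filler* $\int_{\bar x}[\bigotimes\Delta,P]$. In a filler, $(\bar x;\Delta)$ is a block whose lists are not both empty, and $P$ is a normal form other than a single filler.
- A *normal form* is a protype $\int^{\bar x}\bigotimes\Gamma$ with $(\bar x;\Gamma)$ a block. The empty tensor is $I$.

The *depth* is the nesting depth of fillers. The relation $\approx$ is the congruence generated by renaming bound variables, permuting the two lists of a block, and rotating loops.

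**Lemma 3.3.** *From a protype $\alpha$ one computes in polynomial time a normal form $\operatorname{nf}\alpha$ with $\vdash\alpha\cong\operatorname{nf}\alpha$.*

*Proof.* We use induction on $\alpha$. Atoms, homs and $I$ are normal. By continuity, a tensor or a coend of normal forms can be written as $\int^{\bar x}\bigotimes\Gamma$ with $\Gamma$ a list of items.

Every normal form can be written as $\int_{\bar x}[\bigotimes\Delta,P]$ with $P$ not a single filler: take both lists empty unless it is a filler already. By currying and continuity, an internal hom or an end of normal forms can also be written in this shape.

It remains to remove exposed variables of $\bar x$. Let $x$ be exposed in $A(x,t)$. If $x$ does not occur in $t$, a Yoneda rule deletes this hom and substitutes $t$ for the other occurrence of $x$. Otherwise, continuity moves the binder onto this hom and makes it a loop. Substitution for free variables preserves items and normal forms, and each step shortens $\bar x$. If a would-be filler ends with both lists empty, replace it by $P$. No step duplicates a subexpression. ∎

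## 4. Examples of calculus

**Example 4.1** (Kan extensions). The iterated left Kan extension $\int^yE(gy,z)\otimes\int^xD(fx,y)\otimes\rho(x)$ has the exposed variable $y$. Its normal form is $\int^xE(gfx,z)\otimes\rho(x)$, the extension along $gf$.

**Example 4.2** (Day convolution). For a binary functor symbol $m$, consider
$$\textstyle\int_z\big[\int^{x,y}C(m(x,y),z)\otimes\rho(x)\otimes\sigma(y),\tau(z)\big]\quad\text{and}\quad\int_x\big[\rho(x),\int_y[\sigma(y),\tau(m(x,y))]\big].$$
Both normalize to $\int_{x,y}[\rho(x)\otimes\sigma(y),\tau(m(x,y))]$. This is the closedness of convolution.

**Example 4.3** (Traces and centres). Rotation gives $\int^xC(x,fgx)\cong\int^yD(y,gfy)$. The corresponding ends are fillers that are not related by $\approx$. By Theorem 5.8, some structure makes them nonisomorphic.

## 5. A completeness theorem for enriched categories

Fix $\Sigma$, and add infinitely many *new constants* of each type. Closed terms and protypes may now contain them.

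### 5.1. A structure with nilpotent morphisms

Let $\mathcal N$ be the variety with a constant $0$ and binary operations $*_1,*_2$, subject to
$$x*_j0=0*_jx=(x*_iy)*_jz=z*_j(x*_iy)=0\qquad(i,j\in\{1,2\}).$$
We call $x*_jy$ a *$j$-product*. Both sides of every interchange law vanish, so $\mathcal N$ is a cosmos by Theorem 2.1.

The free algebra $TS$ on a pointed set $S$ consists of $S$ and the formal products of two nonzero elements of $S$. The functor $T$ is cocontinuous, and it is strong monoidal for the smash product. We define a structure in pointed sets as follows, and apply $T$ to it.

- The objects of $C$ are the closed terms of type $C$. For each ordered pair $s,s'$, choose an infinite set of *edges* $s\to s'$, these sets being disjoint. Such an edge is also an edge $s'\to s$ of $C^{\mathrm{op}}$.
- A *proper morphism* of $B$ is a formal expression $wh\colon ws\to ws'$, where $h\colon s\to s'$ is an edge of $A$ and $w\colon A\to B$ is a closed one-hole term. We identify $\square h$ with $h$. The morphisms are the zeros, the identities and the proper morphisms. Two proper morphisms compose to $0$.
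- A functor symbol $f$ acts on objects by forming terms, and it preserves identities. It sends a list with one proper entry $wh$ and identities elsewhere to $f(\dots,w,\dots)h$. It sends all remaining lists to $0$.
- A profunctor symbol has an infinite pointed set at each list of objects, and proper morphisms act on it as $0$.

When a morphism $k$ acts on an element $g$ through a specified port, we write $k\cdot g$.

Let $(\bar x;E_1,\dots,E_r)$ be a block all of whose free variables are in $\bar x$. An *instance* is a list $\bar m$ of closed terms for $\bar x$. A *tuple* is an instance together with components $\gamma_i\in[\![E_i(\bar m)]\!]$. The formulas of Section 2 give three descriptions.

**(E1)** The algebra of a closed normal form is generated by the tuples of its block. One kind of relation expresses multilinearity in the components. The other kind identifies two tuples, each of which has a component obtained by letting a proper morphism act through a variable of $\bar x$. Every element is $0$, a tuple, or a product of two tuples.

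**(E2)** An element of a closed filler $\int_{\bar x}[\bigotimes\Delta,P]$ is a function $n$ sending each tuple $\pi$ with instance $\bar m$ to an element of $[\![P(\bar m)]\!]$. It must be multilinear and satisfy the wedge equations. Each side of a wedge equation has the form $n(k\cdot\pi)$ or $k\cdot n(\pi)$, where $k$ is proper and acts through an occurrence of a variable of $\bar x$ in $\Delta$ or in $P$, respectively.

**(E3)** A closed loop $L(t)$ denotes $TS$. The nonzero elements of $S$ are the pairs $(l,k)$ with $k\colon l\to tl$ nonzero, modulo $(l,k)\sim(tl,tk)$. Indeed, the coend identifies $(l,k'\circ k)$ with $(l',tk\circ k')$ for $k\colon l\to l'$ and $k'\colon l'\to tl$. This says nothing unless $k$ is proper and $k'$ is an identity.

### 5.2. Generic elements

Call a normal form *simple* if it is $I$ or a single atom, hom or loop. Call it *compound* if its block has a variable or has at least two items. The normal form $P$ inside a filler is always simple or compound.

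**Definition 5.1.** By induction on depth, we define the *generic* elements of closed items. Each has a finite set of edges as its *support*.

- In an atom, they are the nonzero free generators, with empty support.
- In a hom, they are the edges $h$, with support $\{h\}$.
- In a loop, they are the classes of pairs $(l,k)$ with $k$ proper, with empty support.
- A tuple is generic if its components are. Its support is the union of theirs.
- Let $P$ be simple or compound. Two generic tuples $a,b$ of $P$ are *independent* if their supports are disjoint and, when $P$ is compound, they have different instances or differ in at least two components. In that case $a*_jb\in[\![P]\!]$ is a *$j$-marker*.
- In a filler, a generic element is a function that takes markers at finitely many generic tuples and vanishes elsewhere. It must take a $1$-marker and a $2$-marker at two tuples with disjoint supports. Its support is the union of the supports of the tuples at which it is nonzero.

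**Lemma 5.2.** *The functions in the last clause are elements of the filler. Moreover, the following hold for any item $E$ and normal form $P$ whose ports are instantiated by closed terms. Here $k=wh$ is a proper morphism acting through a port $z$.*

*(a) A generic element $g$ of $E$ is neither $0$ nor a product. If $h\notin\operatorname{supp}g$, then $k\cdot g=0$. If $g=k\cdot g'$, then $E$ is a hom in which $z$ is exposed, and $k=g$.*

*(b) Given a finite set of edges, $E$ has infinitely many generic elements whose supports avoid it.*

*(c) In $[\![P]\!]$, a generic tuple is neither $0$ nor a product, and it equals no other tuple.*

*(d) A marker $a*_jb$ is nonzero. If it equals $p*_iq$, then $i=j$, $p=a$ and $q=b$. If $P$ is compound, the marker equals no tuple.*

*(e) A marker is sent to $0$ by $k$, and it is not of the form $k\cdot p$.*

*Proof.* We use induction on depth, treating items before normal forms. Note that (b) gives every generic tuple of a simple or compound normal form an independent partner.

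*Atoms, loops and homs.* Part (b) is clear. Proper morphisms act as $0$ on atoms. They also act as $0$ on loops, since a loop with a port is proper and so contains no identities. On a hom, $k$ acts by composition with $uk$, where $u$ is the one-hole term surrounding $z$. This kills edges. It produces an edge only when $u=\square$ and $k$ is that edge. This proves (a).

*Fillers.* Let $n$ be as in Definition 5.1. Its values are products or $0$, and it vanishes on tuples having a component that is $0$ or a product. Hence it is multilinear. Both sides of each wedge equation vanish: $k\cdot n(\pi)=0$ by (e), and $n(k\cdot\pi)=0$ by (a), since no variable of the block is exposed. So $n$ belongs to the filler. It takes markers of both kinds, so by (d) it is neither $0$ nor a product.

If $z$ lies in $P$, the rest of (a) follows from (e). Suppose that $z$ lies in $\Delta$. Then $(k\cdot n)(\pi)=n(k\cdot\pi)$, which by (a) is nonzero only if $k$ is an edge in $\operatorname{supp}n$. Next suppose $n=k\cdot n'$. Of the two tuples with disjoint supports, choose $\pi$ with $h\notin\operatorname{supp}\pi$. Then $n(\pi)=n'(k\cdot\pi)=0$, a contradiction.

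The block of a filler has a variable or an item. It therefore has infinitely many generic tuples avoiding any finite set of edges, and (b) follows.

*Normal forms.* By (a), a generic tuple has no component that is $0$ or a product, and it occurs in no relation of the second kind in (E1). Consider the algebra $\{0,\mathsf a\}$ with zero operations. Sending one generic tuple to $\mathsf a$ and all other tuples to $0$ respects the relations. This proves (c).

If $P$ is simple, its algebra is free and (d) is immediate. Let $P$ be compound. Consider the algebra $\{0,\mathsf a,\mathsf b,\mathsf c\}$ whose only nonzero product is $\mathsf a*_j\mathsf b=\mathsf c$. Send $a$ to $\mathsf a$, $b$ to $\mathsf b$, and all other tuples to $0$. A multilinearity relation multiplies only tuples with the same instance that differ in at most one component, so independence makes this a homomorphism. The marker maps to $\mathsf c$, no tuple does, and $a$ and $b$ are the only preimages of $\mathsf a$ and $\mathsf b$. This proves (d).

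For (e), the edge $h$ is missing from one of the two supports, so $(k\cdot a)*_j(k\cdot b)=0$. Suppose $a*_jb=k\cdot p$. The action takes tuples to tuples, and in the simple case it takes free generators to free generators or $0$. Hence $p$ is a product $p'*_ip''$. By (d), $a=k\cdot p'$ and $b=k\cdot p''$. By (c), $p'$ and $p''$ are tuples and these are equalities of tuples. By (a), $k$ is then an edge in both supports, a contradiction. ∎

We record two ways to obtain generic elements of a filler. Any assignment of $1$-markers to a finite nonempty set of generic tuples extends to a generic element, by adding one $2$-marker. Also, exchanging $*_1$ and $*_2$ in all values of a generic element gives a different generic element, its *swap*.

### 5.3. Constructing the cosmos

A *context* $\Theta$ is a finite list of closed items, none of which is a loop. A *map* $\Theta\to X$ is a multilinear function from the algebras of these items to an algebra $X$. A *predicate* on $X$ is a set of such maps, over all contexts, that is stable under permuting the context.

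An *opening* $\omega$ of a block $(\bar x;\Gamma)$ is an instance $\bar m$ together with a closed term $l$ for each loop in the list $\Gamma$. The context $\Gamma_\omega$ is obtained from $\Gamma(\bar m)$ by replacing each loop $L(t)$ by the hom $A(l,tl)$. An *opened tuple* $g=(\omega,\bar\gamma)$ has components in the items of $\Gamma_\omega$. Its *closing* $|g|$ is the tuple obtained by passing to classes in the loops. We write $P(\omega)$ for $P(\bar m)$.

The *basic maps* are the maps into atoms and homs generated, under multilinear substitution, by identity maps and by the operations of the structure. These operations are units, composition, and the actions of functor and profunctor symbols. We need two observations.

- The context of a basic map contains no filler.
- A basic map whose context is a single item is either the identity of an atom, or a map between homs given by $k\mapsto wk$ for a closed one-hole term $w$.

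The second holds because an operation with no inputs yields only an identity morphism.

**Definition 5.3.** We define *direct* maps into closed items other than loops, and *definable* maps into closed normal forms.

A *direct family* $\bar\varphi\colon\Theta\to\Gamma_\omega$ divides $\Theta$ into possibly empty parts, one for each item of $\Gamma_\omega$, and gives a direct map from each part to its item.

A predicate $R$ on $X$ is *saturated* if it contains the map
$$N,\Theta_1,\Theta_2\to X,\qquad(n,\theta_1,\theta_2)\mapsto K\big(n|\omega,\bar\varphi(\theta_1)|,\ \theta_2\big)\tag{1}$$
whenever the following hold:

- $N=\int_{\bar x}[\bigotimes\Delta,P]$ is a closed filler, $\omega$ is an opening of its block, and $\bar\varphi\colon\Theta_1\to\Delta_\omega$ is a direct family;
- $K$ is a multilinear function of $[\![P(\omega)]\!]$ and $\Theta_2$, and for every opening $\omega'$ of $P(\omega)$ the map $(\bar\gamma,\theta_2)\mapsto K(|\omega',\bar\gamma|,\theta_2)$ lies in $R$.

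The direct and definable maps are the least classes satisfying these conditions.

- **(D1)** Basic maps are direct.
- **(D2)** A map $\varphi$ into a filler $\int_{\bar x}[\bigotimes\Delta,P]$ is direct if, for every opening $\omega$, the map $(\theta,\bar\delta)\mapsto\varphi(\theta)|\omega,\bar\delta|$ into $P(\omega)$ is definable.
- **(D3)** If $\bar\varphi\colon\Theta\to\Gamma_\omega$ is a direct family, the map $\theta\mapsto|\omega,\bar\varphi(\theta)|$ into $\int^{\bar x}\bigotimes\Gamma$ is definable.
- **(D4)** The definable maps into a normal form are a saturated predicate.

A homomorphism $[\![P]\!]\to[\![P']\!]$ is *definable* if its composite with $\bar\gamma\mapsto|\omega,\bar\gamma|$ is definable for every opening $\omega$ of $P$.

By minimality, every definable map has the form (D3) or (1), and every direct map into a filler satisfies the condition in (D2).

Algebras with a predicate, together with the homomorphisms that preserve predicates, form a cosmos over $\mathcal N$. The tensor product carries the maps $\varphi\otimes\varphi'$, and the unit carries its generator in the empty context. The internal hom from $(X,S)$ to $(Y,R)$ carries those $\varphi$ such that $(\theta,\theta')\mapsto\varphi(\theta)(\psi(\theta'))$ lies in $R$ for all $\psi\in S$. Limits carry intersections of inverse images, and colimits carry unions of images.

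Saturated predicates are stable under intersections and inverse images, so saturation is a reflection. If $R$ is saturated, then so is the internal hom into it, since the extra context of $\psi$ can be added to $\Theta_2$ in (1). By Theorem 2.2, algebras with a saturated predicate form a cosmos $\mathcal G$. The forgetful functor $\mathcal G\to\mathcal N$ preserves the monoidal closed structure, limits and colimits.

Give each atom and hom the saturation of the basic maps. This lifts our structure from $\mathcal N$ to $\mathcal G$. Write $R_\alpha$ for the resulting predicate on a closed protype $\alpha$.

**Lemma 5.4.** *Every morphism of $\mathcal G$ between closed normal forms is a definable homomorphism.*

*Proof.* We prove two statements by induction on depth.

1. For an item $E$ other than a loop, $R_E$ is the saturation of a set of direct maps, and it contains the identity.
2. For a normal form $P$, the predicate $R_P$ is the saturation of a set of maps of the form (D3), and it contains every map $\bar\gamma\mapsto|\omega,\bar\gamma|$.

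Statement 1 holds for atoms and homs by construction. Statement 2 follows from statement 1 at the same depth, because saturation preserves tensors and colimits, and a loop is a coend of homs.

Let $N=\int_{\bar x}[\bigotimes\Delta,P]$. A map $\varphi$ lies in $R_N$ exactly when, at each instance $\bar m$, evaluating it on members of $R_{\otimes\Delta(\bar m)}$ gives members of $R_{P(\bar m)}$. Evaluating on $\bar\delta\mapsto|\omega,\bar\delta|$ shows that every $\varphi\in R_N$ satisfies (D2).

To see that the identity lies in $R_N$, Theorem 2.2 lets us test on generators of $R_{\otimes\Delta(\bar m)}$, which have the form (D3). The resulting maps have the form (1) with $K$ the identity. They lie in $R_{P(\bar m)}$ by statement 2 and saturation.

Finally, statement 2 says that $R_P$ contains the closing maps and that $R_{P'}$ consists of definable maps. The lemma follows. ∎

### 5.4. Comparing blocks

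Let $(\bar x;\Gamma)$ and $(\bar x';\Gamma')$ be blocks whose free variables are all listed, with items $E_i$ and $E'_j$.

**Definition 5.5.** A *transport* $d$ from the first block to the second assigns the following to each opening $\omega$:

- an opening $d\omega$;
- a partial function $\sigma_\omega$ from the positions of $\Gamma$ to those of $\Gamma'$;
- a direct family into $\Gamma'_{d\omega}$ whose $j$th part consists of the items of $\Gamma_\omega$ at the positions $\sigma_\omega^{-1}(j)$.

Thus $d$ acts on opened tuples. Transports $d$ and $e$ in opposite directions are *inverse* if
$$|g|\text{ generic and }|z|=|dg|\quad\Longrightarrow\quad|ez|=|g|,\tag{2}$$
and the same holds with $d$ and $e$ exchanged.

Two homomorphisms in opposite directions are *generically inverse* if both composites fix all generic elements, or all generic tuples in the case of normal forms.

**Lemma 5.6.** *Let $d,e$ be inverse transports. Then all their functions $\sigma$ are bijections. Let $\omega$ be an opening that consists of distinct new constants occurring in neither block. Let $\bar m$ and $\bar m'$ be the instances of $\omega$ and of $\omega'=d\omega$.*

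*(a) Suppose $j=\sigma_\omega(i)$. Then $E_i(\bar m)\approx E'_j(\bar m')$, or else both are fillers with generically inverse direct maps between them.*

*(b) The opening $e\omega'$ has instance $\bar m$. There are opened tuples $g'$ at $\omega'$ and $z$ at $\omega$ such that $|g'|$ is generic and $|eg'|=|z|$.*

*Proof.* In Steps 1–3 the opening $\omega$ is arbitrary, and $\omega'=d\omega$.

*Step 1: positions.* By (2), $|edg|=|g|$ whenever $|g|$ is generic. In particular, $e\omega'$ has the same instance as $\omega$. We can change the $i$th component of $g$ alone so that its closing changes and stays generic. The $i$th output of $ed$ therefore depends on the $i$th input, which means $\sigma_{\omega'}\sigma_\omega(i)=i$. By symmetry, $\sigma_{\omega'}$ is also total and injective. So $\sigma_\omega$ and $\sigma_{\omega'}$ are mutually inverse bijections.

*Step 2: kinds of items.* Every direct map in the two families now has a single input. Basic maps have no fillers as inputs, so fillers correspond to fillers. By the description of unary basic maps, an atom corresponds to the same atom. At each remaining position, $d$ acts by $k\mapsto wk$ and $e$ acts by $k\mapsto w'k$.

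*Step 3: proper loops correspond to proper loops.* Suppose that $j=\sigma_\omega(i)$ holds a proper loop $L(t')$. Replace its term $l'$ in $\omega'$ by $t'l'$, and replace the $j$th component $k$ of $dg$ by $t'k$. This does not change the closing, so (2) applies to the new opened tuple.

As in Step 1, $e$ at the new opening sends position $j$ to position $i$. Say it acts there by $w''$. For an edge $h$, the morphisms $w''t'wh$ and $h$ then have the same closing at position $i$. Since $t'\ne\square$, this position holds a proper loop by (E3). The converse follows by symmetry.

At a position holding a hom or a trivial loop we have $w'wh=h$. So $w=\square$, and the two opened items are equal.

*Step 4: matching loops.* From now on $\omega$ is as in the statement. A trivial loop opens to $C(c,c)$ with $c$ fresh. This cannot be an instance of a hom of $\Gamma'$, since that hom would have an exposed variable. So trivial loops go to trivial loops. By symmetry the two blocks have equally many of them. Hence homs go to homs, and (a) holds at all these positions.

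Let position $i$ hold a proper loop $L(t)$, opened as $A(c,tc)$. The corresponding opened item is $B(wc,wtc)$, and it opens a proper loop $L(t')$. Comparing the lengths of the two arguments shows that it is opened at $wc$, with $t'\colon B\to B$ and $t'wc=wtc$.

For an edge $h$, the class of $(c,h)$ consists of the pairs $(t^rc,t^rh)$ with $r\ge0$. Hence $w'w=t^r$ for some $r$. In a free category this gives $t=uv$ and $w=vt^q$ for some $u,v,q$. Thus
$$t'(wc)=wtc=(vu)(wc).$$
The constant $c$ occurs exactly once on the right, which determines the position of the hole. So $t'=vu$, and $L(t')$ is a rotation of $L(t)$.

*Step 5: fillers.* Fix $g$ at $\omega$ with $|g|$ generic. Let $g'$ at $\omega'$ have the loop components of $dg$ and arbitrary generic components elsewhere. Then $|g'|$ is generic, and $|eg'|$ has the same instance and loop components as $|edg|=|g|$. Hence $|eg'|=|z|$ for some $z$ at $\omega$. This proves (b).

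By (2) with $d$ and $e$ exchanged, $|dz|=|g'|$. Together with $|edg|=|g|$, this says that the components of $d$ at $\omega$ and of $e$ at $\omega'$ are generically inverse at every filler. ∎

### 5.5. Completeness

**Proposition 5.7.**

*(A) Closed fillers $N,N'$ with generically inverse direct maps $d\colon N\to N'$ and $e\colon N'\to N$ satisfy $N\approx N'$.*

*(B) Closed normal forms $P,P'$ with generically inverse definable homomorphisms $d,e$ satisfy $P\approx P'$.*

*Proof.* We use induction on the larger depth, proving (A) before (B).

We first make a reduction. Write $b(\bar x)$ and $b'(\bar x')$ for the two protypes with the binders of their outer blocks removed. Call a symbol *old* if it is a functor symbol of $\Sigma$ or a constant occurring in either protype. It suffices to prove the following statement and its symmetric version.

> $(*)$ For distinct constants $\bar m$ that are not old, there are closed terms $\bar m'$ such that $b(\bar m)$ and $b'(\bar m')$ agree up to a permutation of their items and $\approx$ of their constituents.

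Indeed, $\approx$ preserves the number of occurrences of each functor symbol and constant. By $(*)$, $b$ has at least as many occurrences of old symbols as $b'$, and by symmetry the numbers are equal. So $\bar m'$ contains no old symbols, and it is a list of constants. Every bound variable occurs exactly twice, so $\bar m'$ is a permutation of $\bar m$. Turning these constants back into variables gives $\approx$.

*Proof of (B).* Restrict $d$ to an opening. Suppose that the restriction has the form (1). On a generic tuple, the component $n$ takes only products and $0$ as values. So the image under $d$, and hence under $ed$, is a product or $0$. This contradicts Lemma 5.2(c).

All restrictions of $d$, and likewise of $e$, therefore have the form (D3), and they define transports. If $|g|$ is generic and $|z|=|dg|$, then $|ez|$ and $|g|$ represent the same element of $[\![P]\!]$. By Lemma 5.2(c) they are the same tuple. So the transports are inverse, and $(*)$ follows from Lemma 5.6(a) and part (A).

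*Proof of (A).* Let $N=\int_{\bar x}[\bigotimes\Delta,P]$ and $N'=\int_{\bar x'}[\bigotimes\Delta',P']$. Fix an opening $\omega$ of the block of $N$. The map
$$F(n',\bar\delta)=e(n')|\omega,\bar\delta|$$
is definable, and $F(dn,\bar\delta)=n|\omega,\bar\delta|$ for generic $n$. We determine its form.

First, $F$ does not have the form (D3). If $P$ is simple, no direct family into an opening of it can have the filler $N'$ as an input. If $P$ is compound, all values of $F$ would be tuples, whereas some are markers. This contradicts Lemma 5.2(d).

Second, $F$ does not have the form (1) with the evaluated filler a component $\delta_i$. Suppose it does. Choose $\bar\delta$ with generic closing, and obtain $\bar\delta^\circ$ by replacing $\delta_i$ with its swap. Choose a generic $n$ with $1$-markers at both closings. In computing $F(dn,\bar\delta)$ and $F(dn,\bar\delta^\circ)$, the element $\delta_i$ and its swap are evaluated at the same tuple. One of the results is $0$ or a $2$-product. The same then holds for one of the two $1$-markers, contrary to Lemma 5.2(d).

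So $F$ has the form (1) with $n'$ as the evaluated filler. The same argument applies to $d$. We obtain a transport $e^\sharp$ from the block of $N$ to that of $N'$, and a transport $d^\sharp$ back, such that
$$e(n')|g|=K_\omega\big(n'|e^\sharp g|,\dots\big),\qquad d(n)|g'|=K'_{\omega'}\big(n|d^\sharp g'|,\dots\big).$$
Here $g$ is at $\omega$, $g'$ is at $\omega'$, and the dots stand for the components not used by the transport.

Let $|g|$ be generic, and let $z$, at an opening $\omega'$, satisfy $|z|=|e^\sharp g|$. For generic $n$,
$$n|g|=(edn)|g|=K_\omega\big(K'_{\omega'}(n|d^\sharp z|,\dots),\dots\big).\tag{3}$$
Choose $n$ with its only $1$-marker at $|g|$. If $|d^\sharp z|\ne|g|$, the right side is $0$ or a $2$-product, which is impossible. By symmetry, the transports are inverse.

By Lemma 5.6 the transports use all components. So the dots are absent, and all $K_\omega$ and $K'_{\omega'}$ are definable homomorphisms.

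Now extend the constants $\bar m$ of $(*)$ to an opening $\omega$ as in Lemma 5.6, and let $\omega'=e^\sharp\omega$ have instance $\bar m'$. Part (a) of that lemma and the induction hypothesis match $\Delta(\bar m)$ with $\Delta'(\bar m')$.

Equation (3) with $z=e^\sharp g$ shows that $K_\omega K'_{\omega'}$ fixes every $1$-marker of $P(\bar m)$. The symmetric equation, with $g'$ and $z$ from Lemma 5.6(b), shows that $K'_{\omega'}K_\omega$ fixes every $1$-marker of $P'(\bar m')$. A homomorphism that fixes a marker $a*_1b$ fixes $a$, by Lemma 5.2(d). Every generic tuple has an independent partner, so $K_\omega$ and $K'_{\omega'}$ are generically inverse. By induction $P(\bar m)\approx P'(\bar m')$, and $(*)$ follows. ∎

**Theorem 5.8** (Completeness). *For protypes $\alpha,\beta$ over $\Sigma$ with the same ports, the following are equivalent.*

1. $\operatorname{nf}\alpha\approx\operatorname{nf}\beta$.
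2. $\vdash\alpha\cong\beta$.
3. *For every $\Sigma$-structure in every cosmos $\mathcal V$, the functors $[\![\alpha]\!]$ and $[\![\beta]\!]$ are $\mathcal V$-naturally isomorphic.*
4. *For the structure in $\mathcal G$ constructed above, $[\![\alpha]\!]$ and $[\![\beta]\!]$ have isomorphic values at each list of objects.*

*Proof.* Lemma 3.3 and rotation give $1\Rightarrow2$. Soundness gives $2\Rightarrow3$, and $3\Rightarrow4$ is immediate.

Assume 4, and instantiate the ports by distinct new constants. The two resulting closed normal forms are isomorphic in $\mathcal G$. By Lemma 5.4, the isomorphism and its inverse are definable. By Proposition 5.7(B), the closed normal forms are related by $\approx$. Restoring the ports gives 1. ∎

**Corollary 5.9.** *It is decidable whether two protypes are isomorphic in all structures over all cosmoi. The problem is equivalent to graph isomorphism under polynomial-time reductions.*

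*Proof.* Turn a normal form into a labelled directed graph as follows. Take its syntax tree, leaving the items of each block unordered. Add a vertex for each variable of a block, joined to the block and to its two occurrences. Draw a trivial loop as a vertex labelled by its category symbol. Draw a proper loop $L(t)$ as the directed cycle of the indecomposable factors of $t$, labelled by their symbols, hole positions and sorts, with their other arguments attached. Two normal forms are related by $\approx$ exactly when these graphs are isomorphic.

Conversely, let $\kappa$ be a nullary and $\rho$ a unary profunctor symbol. Encode a finite directed graph by the normal form
$$\int^{(x_e)_e}\bigotimes_v\Big[\kappa\otimes\bigotimes_{e\text{ into }v}\rho(x_e),\ \bigotimes_{e\text{ out of }v}\rho(x_e)\Big].$$
Two such forms are related by $\approx$ exactly when the graphs are isomorphic. ∎

By *product-free FVDblTT* we mean the protypes with one variable on each side that are built from profunctor symbols, paths, $\odot$, $\triangleright$ and $\triangleleft$. Substitution is taken to commute with the constructors. Table 1 gives their interpretation in $\mathcal V$-profunctors.

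**Corollary 5.10.** *Two such protypes in the same context are isomorphic in every interpretation in $\mathcal V$-profunctors, for every cosmos $\mathcal V$, if and only if they are related by the congruence generated by*
$$\begin{aligned}
\alpha(y)\odot_y(y\nrightarrow t)&\cong\alpha(t),&(t\nrightarrow y)\odot_y\alpha(y)&\cong\alpha(t),\\
(y\nrightarrow t)\triangleright_y\alpha(y)&\cong\alpha(t),&\alpha(y)\triangleleft_y(t\nrightarrow y)&\cong\alpha(t),\\
(\alpha\odot\beta)\odot\gamma&\cong\alpha\odot(\beta\odot\gamma),&(\alpha\triangleright\gamma)\triangleleft\beta&\cong\alpha\triangleright(\gamma\triangleleft\beta),\\
\beta\triangleright(\alpha\triangleright\gamma)&\cong(\alpha\odot\beta)\triangleright\gamma,&(\gamma\triangleleft\beta)\triangleleft\alpha&\cong\gamma\triangleleft(\alpha\odot\beta).
\end{aligned}$$
*This is decidable in polynomial time.*

*Proof.* The laws are sound. The last four rewrite a protype as a $\odot$-chain of atoms, paths and expressions $\alpha\triangleright\gamma\triangleleft\beta$. Here $\alpha,\beta,\gamma$ are again chains, one of $\alpha,\beta$ may be absent, and $\gamma$ is not a single expression of this last kind. After reassociating, one of the first four laws removes any exposed bound variable. Repeating these steps gives, in polynomial time, a protype whose translation is a normal form without loops.

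Each item in this translation has one port of each sign, and neighbours in a chain share a bound variable. Starting from the free variables, one therefore recovers the order of every chain, and the division of each filler's list into $\alpha$ and $\beta$. So two reduced protypes whose translations are related by $\approx$ are equal up to renaming bound variables. Now apply Theorem 5.8. ∎

## 6. An incompleteness theorem for ordinary categories

We now take $\mathcal V=\mathbf{Set}$. The language has no symbol for the empty set, but it can define a substitute.

**Lemma 6.1.** *For a small category $K$, the set $\bot=\operatorname{colim}_a\lim_xK(a,x)$ has at most one element. If it is nonempty, then $K$ is connected.*

*Proof.* An element is represented by a cone $\lambda$ from an object $a$ to the identity functor. Such a cone makes $K$ connected. If $\lambda'$ is a second cone, with vertex $a'$, then naturality of $\lambda$ gives $\lambda_x=\lambda'_x\circ\lambda_{a'}$. So the two cones are identified in the colimit. ∎

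### 6.1. Second-order logic as the emptiness of a limit

Consider first-order structures with disjoint nonempty subsets $U,S$ and a binary relation $\varepsilon$. Call one *full* if every subset of $U$ equals $\{u\in U\mid u\mathrel\varepsilon p\}$ for some $p\in S$.

From a second-order sentence $\theta$ one computes a relational first-order sentence $\chi$ that has a full model exactly when $\theta$ is not valid. The sentence says that $U$ is the disjoint union of the finitely many powers of a domain that $\theta$ requires. It also says that $\neg\theta$ holds in this domain when relation variables range over $S$.

We enlarge $\chi$ by first-order axioms, using relations for the projections, which say that a further subset $V$ consists of the following tuples.

- Pairs $(u,b)$ with $u\in U$ and $b\in\{0,1\}$. These have *index* $u$.
- Pairs $(p,w)$ with $p\in S$ and $w\in U$. These have index $p$.
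- Quadruples $(p,u,w,b)$ such that, if $w=u$, then $b=1$ exactly when $u\mathrel\varepsilon p$ fails. These have index $(p,u)$.

The axioms also define two relations on $V$. *Adjacency* is the reflexive symmetric relation joining each quadruple to its pairs $(u,b)$ and $(p,w)$. The preorder $v\preceq v'$ holds if the indices are equal, or if $v$ has index $(p,u)$ and $v'$ has index $p$ or $u$. We write ${\downarrow}v$ for $\{v'\mid v'\preceq v\}$.

Take categories $D,X,Y$ and covariant set-valued functors as follows: $r$ and $\bar r$ on a power of $D$ for each relation symbol $r$ of $\chi$, including equality; $\sigma$ on $D\times X$; and $\tau$ on $D\times Y$. Read each functor as the predicate that its value is nonempty, and write $y\le y'$ if there is a morphism $y\to y'$. Consider these axioms.

- **(A1)** Each $\bar r$ is the complement of $r$.
- **(A2)** The sentence $\chi$ and the equality axioms hold. They are written in negation normal form, with $\bar r$ for $\neg r$.
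- **(A3)** For each $x$, the set $J_x=\{d\mid\sigma(d,x)\}$ is a nonempty, downward closed, directed subset of $(V,\preceq)$.
- **(A4)** If $d,d'$ are adjacent, then $\exists y\,(\tau(d,y)\wedge\tau(d',y))$.
- **(A5)** If $\tau(d,y)\wedge\tau(d,y')$, then $\exists y''\,(\tau(d,y'')\wedge y''\le y\wedge y''\le y')$.

Put
$$Q(x,y)=\exists d\,(\sigma(d,x)\wedge\tau(d,y)),\qquad G=\lim_{x\in X}\pi_0\{y\mid Q(x,y)\},$$
where $\pi_0$ is the set of connected components of a full subcategory of $Y$.

**Lemma 6.2.** *The sentence $\chi$ has a full model if and only if there are data satisfying (A1)–(A5) with $G=\varnothing$.*

*Proof.* Take a full model, and let $D$ be discrete on its elements. Let $X=(V,\preceq)$, with $\sigma(d,x)$ meaning $d\preceq x$. Let $Y$ be the poset of vertices and edges of the adjacency graph, with each vertex below its incident edges. Let $\tau(d,y)$ mean that $d\in V$ and $d\le y$. The axioms hold.

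The set $\pi_0\{y\mid Q(x,y)\}$ is the set of components of the graph induced on ${\downarrow}x$. It is $\{0,1\}$ at index $u$, it is $U$ at index $p$, and it is the set of permitted pairs $(w,b)$ at index $(p,u)$. An element of $G$ would therefore give $b_u$ and $w_p$ such that every $(p,u,w_p,b_u)$ lies in $V$. The set $\{u\mid b_u=1\}$ would then differ at $w_p$ from the set represented by $p$, for every $p$. This contradicts fullness.

Conversely, take data satisfying the axioms. The objects of $D$, modulo the equality predicate, form a model of $\chi$. Suppose that some $Z\subseteq U$ is not represented. We show that $G\ne\varnothing$.

Let $b_u=1$ exactly when $u\in Z$. For each $p$, choose $w_p$ at which $Z$ and the set represented by $p$ differ. Let $W$ be the set of objects of $D$ representing the vertices $(u,b_u)$, $(p,w_p)$ and $(p,u,w_p,b_u)$. Modulo equality, each graph $W\cap{\downarrow}v$ is a star or a point. By (A3), each $W\cap J_x$ is a directed union of such graphs, so it is nonempty and connected.

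For $d\in V$, the full subcategory $Y_d=\{y\mid\tau(d,y)\}$ is nonempty by (A4) and connected by (A5). By (A4), it meets $Y_{d'}$ whenever $d'$ is adjacent to $d$. Hence $\bigcup_{d\in W\cap J_x}Y_d$ is a nonempty connected part of $\{y\mid Q(x,y)\}$. It increases along the morphisms of $X$, so the components containing it form an element of $G$. ∎

### 6.2. Constructing the protypes

Let $\mathbb P\mathrm{rof}$ be the double category of small categories, functors and profunctors. Here FVDblTT has its finite products and the constructors of Table 1.

**Theorem 6.3** (Incompleteness). *From a second-order sentence $\theta$ one computes the following, over finite signatures without axioms:*

1. *a closed protype $\alpha_\theta$ in the sense of Definition 3.1;*
2. *a closed protype $\beta_\theta$ of FVDblTT;*
3. *two parallel proterms $\mu_\theta,\nu_\theta$ of FVDblTT.*

*Provably in ZFC, each of the following is equivalent to the validity of $\theta$:*

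- *$\alpha_\theta\cong I$ in every structure in $\mathbf{Set}$;*
- *$\beta_\theta\cong\top$ in every interpretation in $\mathbb P\mathrm{rof}$;*
- *$\mu_\theta=\nu_\theta$ in every interpretation in $\mathbb P\mathrm{rof}$.*

*Proof.* Take a further category symbol $K$, let $\bot$ be as in Lemma 6.1, and put $\neg\alpha=[\alpha,\bot]$. When $\bot$ is empty, nonemptiness turns products, coends and $\neg$ into conjunction, existential quantification and negation. In that case $G=\lim_x\operatorname{colim}_y\neg\neg Q(x,y)$.

Let $H$ be the product of $\neg G$ with translations of (A1)–(A5), and consider $\neg H$. If $\bot$ is nonempty, then $\neg H$ is a singleton. If $\bot$ is empty, then $\neg H$ is a singleton unless the axioms hold and $G=\varnothing$. We can always make $\bot$ empty by taking $K$ discrete on two objects. By Lemma 6.2, $\neg H$ is a singleton in all interpretations exactly when $\theta$ is valid. It remains to write $\neg H$ in the two languages.

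*The calculus of Section 3.* A missing occurrence of a variable is supplied by tensoring with $[\kappa(x),I]$ or $[[\kappa(x),I],I]$, for a new unary symbol $\kappa$. Both denote the constant singleton. This expresses the limits and colimits above.

For repeated occurrences, add on each category symbols $M(x_1,x_2,x)$ and $M'(x,x_1,x_2)$, of signs $(-,-,+)$ and $(-,+,+)$. Include in $H$ the axioms
$$M(x_1,x_2,x)\to x_i\le x,\qquad M'(x,x_1,x_2)\to x\le x_i\qquad(i=1,2),$$
$$x\le x'\to\exists x_1x_2\,\big(M'(x,x_1,x_2)\wedge M(x_1,x_2,x')\big).$$
No variable occurs twice with the same sign in any of them. They hold when $M$ means $x_1,x_2\le x$ and $M'$ means $x\le x_1,x_2$, so they place no condition on the other data. Conversely, taking $x=x'$ and using functoriality, they imply $M(x,x,x)$ and $M'(x,x,x)$.

If $\alpha(x_1,x_2)$ has two positive ports, it follows that $\alpha(x,x)$ is nonempty exactly when $\int^{x_1,x_2}\alpha(x_1,x_2)\otimes M(x_1,x_2,x)$ is. Negative ports are merged in the same way with $M'$. Only nonemptiness matters in the axioms and under $\neg\neg$, so this yields $\alpha_\theta$.

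*FVDblTT.* Product types let us treat a list of variables as one variable. We represent a covariant predicate by a protype in a context $\cdot\,;\bar z$. Each of $r,\bar r,\sigma,\tau$ is represented by
$$\top\odot_e\big(\langle f_1e,\dots,f_ke\rangle\nrightarrow\langle z_1,\dots,z_k\rangle\big),$$
with a new category symbol for $e$ and new functor symbols $f_i$. Every upward closed predicate arises in this way.

Conjunction is $\wedge$. The negation of a covariant $\alpha$ is the contravariant $\alpha\triangleright\bot$, and the negation of a contravariant $\beta$ is the covariant $\bot\triangleleft\beta$. The protype $\alpha(\bar z',y)\odot_{\bar z',y}(\bar z'\nrightarrow\bar z)$ denotes $\operatorname{colim}_y\alpha(\bar z,y)$, and it expresses $\exists y$. The mirror image does this for contravariant protypes. De Morgan's laws now express all positive first-order formulas in the covariant predicates. The conclusion of (A5) is
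$$\tau(d',y'')\odot_{d',y''}\big(\langle d',y'',y''\rangle\nrightarrow\langle d,y,y'\rangle\big).$$

Each axiom is a finite conjunction of sentences $\forall\bar z\,(\varphi\to\psi)$ with $\varphi,\psi$ of these forms. Such a sentence is expressed by $\neg(\varphi\odot_{\bar z}\neg\psi)$. The limit over $x$ is $(-)\triangleleft_x\top$, and $\bot$ is $\top\odot_a((a\nrightarrow x)\triangleleft_x\top)$. This yields $\beta_\theta$.

*Proterms.* The protype $\Pi=\top\odot_{a:K}\top$ denotes $\pi_0K$. Let $\mu_\theta,\nu_\theta$ be the two projections from $H\wedge\Pi\wedge\Pi$ to $\Pi$. If $\theta$ is valid and $H$ is nonempty, then $\bot$ is nonempty. So $K$ is connected and the projections agree. If $\theta$ is not valid, then $H$ is nonempty in an interpretation with $K$ discrete on two objects, and there the projections differ. ∎

**Corollary 6.4.** *None of the three validity problems in Theorem 6.3 is recursively enumerable, or even arithmetical. In particular, no effective extension of either language is sound and complete for ordinary categories. Moreover, there is a closed protype of each language that is a singleton in every interpretation if and only if the continuum hypothesis holds.*

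*Proof.* True arithmetic reduces computably to second-order validity, and there is a second-order sentence whose validity is equivalent in ZFC to the continuum hypothesis [Vää01]. Apply Theorem 6.3. ∎

## 7. Future Work

Theorem 5.8 concerns isomorphisms that hold without hypotheses. A first question is which hypotheses, such as adjunctions or the existence of specified weighted limits, can be added while keeping completeness and decidability. Second, we have decided whether an isomorphism exists, but not whether two derived isomorphisms are equal. One would like to know whether the groupoid of derivations is the groupoid of isomorphisms of the graphs in Corollary 5.9. Finally, our positive results do not cover cartesian products and coproducts in the base, or the comprehension types of FVDblTT. The empty product and coproduct seem to require a different model, since $\mathcal N$ has a zero object.
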